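\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Existence of rotating scalarized supermassive black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A squared Gauss--Bonnet coupling confines the tachyonic instability of Kerr black holes to a finite mass window. The associated scalarized black holes have so far been known only numerically. We prove that they exist, with full backreaction, for every spin $\chi<\sin(\pi/9)\simeq0.342$. At each mass in the window they exist once the exponent $\kappa$ of the quadratic-exponential coupling is large enough, and their entropy then exceeds that of the Kerr black hole with the same mass and angular momentum. For every $\kappa>0$ they branch off Kerr at both ends of the window, including the lower end, where numerical searches found no bifurcation. The spin $\sin(\pi/9)$ is exactly where the stationary equations near Kerr cease to be elliptic. For all larger subextremal spins we construct approximate solutions to arbitrary order in $1/\kappa$.
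\end{abstract}

\maketitle

\section{Introduction}

The uniqueness theorems of general relativity single out the Kerr metric as the equilibrium state of a vacuum black hole (BH) \cite{Carter,Robinson}. A scalar field coupled to the Gauss--Bonnet invariant $\G$ can evade this conclusion. When its effective mass squared is sufficiently negative, the Kerr solution becomes unstable and scalarized BHs appear \cite{Doneva,Silva,Antoniou}. Rotating solutions were computed in Ref.~\cite{Cunha}, and a steeper coupling function is known to enlarge their domain \cite{Role}.

In these models it is the light BHs that scalarize. Eichhorn, Fernandes, Held and Silva \cite{EFHS} added a $\G^2$ term, which limits the instability to a mass window that can lie in the supermassive range. Liu, Liu, Peng and Zhang \cite{LLPZ} then mapped the rotating solutions with a spectral code. Their branches leave Kerr at the upper end of the window and stop on critical sets where the code fails to converge. Over much of this domain the entropy is larger than that of Kerr. Neither work found a bifurcation at the lower end, and Ref.~\cite{EFHS} reports that there is no continuous transition there. Later studies treat nonlinear scalarization \cite{Nonlinear}, coexisting scalarization mechanisms \cite{EFM}, and the difficulty of deriving the model from a heavy field \cite{TFS}.

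To our knowledge, none of these BHs has been proved to exist, even in spherical symmetry. Rigorous bifurcation from Kerr is known for minimally coupled complex fields \cite{CSR}, but the $\G^2$ term raises a different problem. It makes the metric equations fourth order, with a leading coefficient proportional to the square of the scalar field. This coefficient vanishes on Kerr and at infinity. The perturbation is therefore singular, and direct iteration loses two derivatives at each step.

Here we solve this singular problem for $|\chi|<\chi_*=\sin(\pi/9)$. We obtain exact solutions throughout the mass window at large $\kappa$, prove their entropy excess, and establish bifurcation at both ends of the window for every $\kappa$. The main new step is an estimate for the coupled metric and auxiliary field that is uniform both in the scalar amplitude and in the distance from the BH. It is modeled on the theory of elliptic problems with a parameter \cite{AV}. We also use the elliptic description of Killing horizons in Ref.~\cite{AKW}, the linearized uniqueness of Kerr \cite{Carter,AHW,HHV}, and the method of sub- and supersolutions \cite{Amann}. The entropy calculation follows the idea of Ref.~\cite{RS}.

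Sec.~\ref{setup} introduces the model and the boundary conditions. Sec.~\ref{method} solves the gravitational equations for a prescribed scalar field. Sec.~\ref{results} states and proves the results, and Sec.~\ref{conclusions} discusses their scope. Two facts about Kerr are proved in the Appendix. We set $G=c=1$, and $C,c$ denote positive constants independent of the small parameter.

\section{Theoretical setup}\label{setup}

\subsection{Action and basic equations}

Let $\alpha_1,\alpha_2,\kappa>0$ and $\beta=\alpha_2^3$. The action of Refs.~\cite{EFHS,LLPZ} can be written as
\begin{equation}\label{action}
I=\frac1{16\pi}\int d^4x\sqrt{-g}\,\big[R-(\nabla\phi)^2+\Phi\,\G+\beta F\psi^2\big],
\end{equation}
where
\begin{equation}
F=\frac{1-e^{-\kappa\phi^2}}{\kappa},\qquad \Phi=(\alpha_1-2\beta\psi)F .
\end{equation}
Where $F>0$ we take $(g,\phi,\Phi)$ as the independent fields. With $V(\psi)=\alpha_1\psi-\beta\psi^2$, their equations are
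\begin{align}
E_{\mu\nu}&\equiv G_{\mu\nu}+4P_{\mu\rho\nu\lambda}\nabla^\rho\nabla^\lambda\Phi-\nabla_\mu\phi\nabla_\nu\phi+\tfrac12g_{\mu\nu}\big[(\nabla\phi)^2-\beta F\psi^2\big]=0,\label{Eg}\\
E_\Phi&\equiv\G-\psi=0,\label{EPhi}\\
E_\phi&\equiv\Box\phi+V(\psi)\,\phi\,e^{-\kappa\phi^2}=0.\label{Ephi}
\end{align}
Here $P_{\mu\nu\rho\lambda}=R_{\mu\nu\rho\lambda}+2g_{\mu[\lambda}R_{\rho]\nu}+2g_{\nu[\rho}R_{\lambda]\mu}+Rg_{\mu[\rho}g_{\lambda]\nu}$. Diffeomorphism invariance gives the identity
\begin{equation}\label{Bianchi}
2\nabla^\mu E_{\mu\nu}+E_\Phi\nabla_\nu\Phi+2E_\phi\nabla_\nu\phi=0 .
\end{equation}
By approximation, it holds in the sense of distributions for $C^2$ fields.

The entropy of a stationary BH is \cite{JM,IW}\footnote{The coefficient of the integral is printed as $1/4$ in Refs.~\cite{EFHS,LLPZ}. For the action \eqref{action}, Wald's formula gives $1/2$.}
\begin{equation}\label{Wald}
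S=\frac{A_H}{4}+\frac12\oint\Phi\,\widetilde R\,dA ,
\end{equation}
where $A_H$ and $\widetilde R$ are the area and the Ricci scalar of a horizon cross section.

The Kerr metric $g_0$, with mass $M$ and $a=\chi M$, $|\chi|<1$, is a solution with $\phi=0$. We use Boyer--Lindquist coordinates, with $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=(r-r_+)(r-r_-)$. We write $W$ for its Weyl tensor, $T$ for its temperature and $K=\partial_t+\Omega\partial_\varphi$ for its horizon generator. Its Gauss--Bonnet invariant is
\begin{equation}
\G_0=\frac{48M^2\cos6\delta}{\Sigma^3},\qquad \tan\delta=\frac{a\cos\theta}{r}.
\end{equation}
Put $V_0=V(\G_0)$ and $dv=\Sigma\sin\theta\,dr\,d\theta\,d\varphi$. Axisymmetric scalar perturbations have the potential energy
\begin{equation}
\mathcal Q[u]=\int_{r>r_+}\big[(\nabla u)^2-V_0u^2\big]dv,\qquad (\nabla u)^2=\frac{\Delta u_r^2+u_\theta^2}{\Sigma}.
\end{equation}
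The \emph{mass window} $\mathcal W(\chi)$ is the open set of masses for which $\mathcal Q[u]<0$ for some regular $u(r,\theta)=O(1/r)$. This is the condition for tachyonic instability.

The Appendix shows that $\mathcal W(\chi)$ is bounded away from $0$ and $\infty$. It also shows that, for $|\chi|<\chi_*$, the window contains every mass with
\begin{equation}\label{explicit}
1-1.02\,\frac{\alpha_1}{M^2}+0.56\,\frac{\alpha_2^3}{M^6}<0 .
\end{equation}
For the ratio $\alpha_2/\alpha_1=0.3$ studied in Ref.~\cite{LLPZ}, this includes $0.37\le M/\sqrt{\alpha_1}\le1$.

\subsection{Boundary behaviors and gauge}

All fields below are real and invariant under $\partial_t$, $\partial_\varphi$, $(t,\varphi)\to(-t,-\varphi)$ and $\theta\to\pi-\theta$. To express regularity at the horizon we substitute
\begin{equation}
s=\sqrt{r-r_+},\qquad \tilde\varphi=\varphi-\Omega t,\qquad t=\frac{i\tau}{2\pi T}.
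\end{equation}
We regard $(s,\tau)$ and $(\theta,\tilde\varphi)$ as polar coordinates on $\mathcal N=\mathbb R^2\times S^2$. For invariant tensors the last substitution only multiplies components by constants, so it preserves every tensor equation. Regularity will always mean regularity on $\mathcal N$. A smooth invariant metric close to $g_0$ on $\mathcal N$ corresponds to a Lorentzian metric with a regular axis and a bifurcate Killing horizon, and it has the same $T$ and $\Omega$ as $g_0$ \cite{AKW}.

In these coordinates the inverse Kerr metric is
\begin{equation}\label{inverse}
\Sigma\,g_0^{-1}=\frac{r-r_-}{4}\Big(\partial_s^2+\frac{\partial_\tau^2}{s^2}\Big)+\partial_\theta^2+\frac{\partial_{\tilde\varphi}^2}{\sin^2\theta}+c^{AB}\partial_A\partial_B,\qquad A,B\in\{\tau,\tilde\varphi\}.
\end{equation}
The complex coefficients $c^{AB}$ are analytic on $\mathcal N$, because
\[
(r^2+a^2)\partial_t+a\partial_\varphi=(r^2+a^2)K-\Omega(r^2-r_+^2)\partial_\varphi,\qquad 4\pi T=\frac{r_+-r_-}{r_+^2+a^2}.
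\]
A covariant derivative along a Killing field acts algebraically on invariant tensors. On such tensors, $\Box_0$ therefore agrees with an elliptic operator on $\mathcal N$. Its principal symbol $|\xi|^2$ is real and is obtained by dropping $c^{AB}$. We always use this elliptic form.

At large $r$ we regard the Cartesian components of a tensor as functions on $\mathbb R^3$. Let $|U|_p=\sup r^{-p}|U|$. Let $\|U\|_{k,p}$ be the sum of two terms. The first is the H\"older norm $C^{k,1/2}$ on a large compact part of $\mathcal N$. The second is the supremum, over distant balls of center $x$ and radius $|x|/4$, of $|x|^{-p}$ times the $C^{k,1/2}$ norm on the ball rescaled to unit size. We use standard interpolation inequalities and interior elliptic estimates \cite{GT}.

For $g=g_0+h$, let $\bar h$ be the trace reverse of $h$ and let $\Upsilon_\nu=\nabla_0^\mu\bar h_{\mu\nu}$. We first solve
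\begin{equation}\label{gauged}
E_{\mu\nu}-\nabla_{(\mu}\Upsilon_{\nu)}+\tfrac12g_{\mu\nu}\nabla^\rho\Upsilon_\rho=0
\end{equation}
and afterwards show that $\Upsilon=0$. The vacuum part of Eq.~\eqref{gauged} has the linearization
\begin{equation}
(\mathcal Lh)_{\mu\nu}=-\tfrac12\Box_0\bar h_{\mu\nu}-W_{\mu\rho\nu\lambda}\bar h^{\rho\lambda}.
\end{equation}

\section{Analytical method}\label{method}

\subsection{Two properties of the Kerr background}

The first property is the origin of the spin bound. For a covector $\xi$, define
\[
B_{\mu\nu}(\xi)=W_{\mu\rho\nu\lambda}\xi^\rho\xi^\lambda,\qquad q(\xi)=B^{\mu\nu}B_{\mu\nu}.
\]

\begin{lemma}\label{symbol}
If $|\chi|<\chi_*$, then $q(\xi)\ge c\,r^{-6}|\xi|^4$ for all real covectors that annihilate both Killing fields. If $\chi_*<|\chi|<1$, then $q$ takes both signs on such covectors at every point of a nonempty open subset of the exterior.
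\end{lemma}

\begin{proof}
Put $w_1+iw_2=M/(r-ia\cos\theta)^3$. Take Carter's orthonormal frame, suitably oriented, with $e^1\propto dr$ and $e^2\propto d\theta$. The independent nonzero components of $W$ are
\begin{gather*}
W_{2323}=-W_{0101}=2w_1,\qquad W_{0202}=W_{0303}=-W_{1212}=-W_{1313}=w_1,\\
W_{0123}=2w_2,\qquad W_{0231}=W_{0312}=-w_2 .
\end{gather*}
For $\xi=\xi_1e^1+\xi_2e^2$ this gives
\begin{gather*}
B_{00}=w_1(\xi_2^2-2\xi_1^2),\qquad B_{33}=w_1(2\xi_2^2-\xi_1^2),\qquad B_{03}=-3w_2\xi_1\xi_2,\\
B_{11}=-w_1\xi_2^2,\qquad B_{22}=-w_1\xi_1^2,\qquad B_{12}=w_1\xi_1\xi_2 .
\end{gather*}
Hence
\begin{equation}\label{q}
q(\xi)=6\big[w_1^2(\xi_1^2-\xi_2^2)^2+(w_1^2-3w_2^2)\,\xi_1^2\xi_2^2\big].
\end{equation}
This is positive definite exactly when $w_1^2>3w_2^2$. The argument of $w_1+iw_2$ is $3\delta$, and $|\delta|<\pi/4$, so the condition is $|\delta|<\pi/18$.

The maximum of $|\delta|$ is attained at the poles of the horizon and equals $\arctan(|a|/r_+)=\frac12\arcsin|\chi|$. It is below $\pi/18$ exactly when $|\chi|<\chi_*$. In that case the lower bound follows from $w_1^2+w_2^2=M^2/\Sigma^3$. It extends to the axis and the horizon by continuity and rotational invariance.

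Where $\pi/18<|\delta|<\pi/6$, we have $q(e^1)>0>q(e^1+e^2)$.
\end{proof}

The second property is the absence of zero modes at fixed $T$ and $\Omega$. Let $\mathcal D$ be the completion of the smooth, compactly supported invariant fields in the norm $\big(\int(|\partial U|^2+r^{-2}|U|^2)\,dv\big)^{1/2}$.

\begin{lemma}\label{Kerr}
Let $|\chi|<1$. Let $D$ be $\mathcal L$ on symmetric tensors, $\Box_0$ on one-forms, or $-\Box_0+m_0r^{-6}$ on functions, with $m_0\ge0$. Then $D:\mathcal D\to\mathcal D^*$ is an isomorphism. The solution of $DU=Y$ satisfies
\begin{equation}
|U|_{-1}\le C|Y|_{-4},\qquad \|U\|_{k+2,-1}\le C_k\big(\|Y\|_{k,-3}+|Y|_{-4}\big).
\end{equation}
Moreover $U=U_\infty/r+O(|Y|_{-4}\,r^{-3/2})$, where $U_\infty$ has constant Cartesian components.
\end{lemma}

The proof is in the Appendix.

\subsection{A uniform linear estimate}

We now prescribe a positive scalar field of small amplitude,
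\begin{equation}\label{class}
\phi=\sqrt\eps\,u,\qquad u\ge\frac1{b\,r},\qquad \|u\|_{2,-1}\le b,\qquad 0<\kappa\eps\le1 ,
\end{equation}
where $b$ is a fixed constant. Then $F\ge c\,\eps r^{-2}$ and $\|F\|_{2,-2}\le C\eps$. In the rest of this section constants may depend on $b$, but not otherwise on $u$, $\eps$ or $\kappa$. Write
\begin{equation}\label{z}
\Phi=(\alpha_1-2\beta\G_0)F+z,\qquad\text{so that}\qquad \psi=\G_0-\frac{z}{2\beta F}.
\end{equation}
The linear part of Eqs.~\eqref{gauged} and \eqref{EPhi} is
\begin{equation}\label{linear}
(\mathcal Lh)_{\mu\nu}+4W_{\mu\rho\nu\lambda}\nabla_0^\rho\nabla_0^\lambda z=Y_{\mu\nu},\qquad
\G'h+\frac{z}{2\beta F}=y ,
\end{equation}
where $\G'h=-4W^{\mu\rho\nu\lambda}\nabla_{0\rho}\nabla_{0\lambda}h_{\mu\nu}+O(r^{-6})h$.

We measure the unknowns by
\begin{equation}
\|(h,z)\|_\eps=\|h\|_{2,-1}+\|z\|_{2,2}+\eps^{-1}\|z\|_{0,-8}.
\end{equation}
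Since $2=\frac14\cdot\frac12+\frac34\cdot\frac52$, interpolation between the last two terms gives
\begin{equation}\label{interp}
|\nabla_0z|_{-3/2}+|\nabla_0^2z|_{-5/2}\le C\eps^{1/4}\|(h,z)\|_\eps .
\end{equation}

\begin{lemma}\label{uniform}
Let $|\chi|<\chi_*$ and let $\eps$ be small. Whenever the right side below is finite, the system \eqref{linear} has a unique solution of finite norm, and
\begin{equation}\label{main}
\|(h,z)\|_\eps\le C\big(\|Y\|_{0,-3}+|Y|_{-4}+\|y\|_{0,-6}\big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Rescaling.} Cover the compact part of $\mathcal N$ by finitely many charts, and the rest by the balls used in the norms. On a ball at radius $r$, rescale to unit size and divide $h,z,Y,y$ by $r^{-1},r^2,r^{-3},r^{-6}$, respectively. All coefficients are then bounded in $C^1$, uniformly in the ball, except for the coefficient of $z$ in the second equation. That coefficient is
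\[
\Lambda\asymp r^{10}/\eps ,
\]
and $\log\Lambda$ has uniformly bounded gradient. It is positive because $\beta>0$.

Add $-L(\partial_\tau^2+\partial_{\tilde\varphi}^2)z$ to the rescaled second equation, omitting $\partial_\tau^2$ on the distant balls. This term vanishes for invariant $z$. By Lemma~\ref{symbol} and compactness of the family of rescaled symbols, we can fix $L$ so that
\begin{equation}\label{positive}
\operatorname{Re}\big[32\,q(\xi)/|\xi|^2\big]+L(\xi_\tau^2+\xi_{\tilde\varphi}^2)\ge c|\xi|^2
\end{equation}
for \emph{all} real $\xi$, in all charts.

\emph{Constant coefficients.} Freeze $\Lambda$ and the principal coefficients at a point, and add $\bar h/2$ to the first equation. With $\langle\xi\rangle^2=1+|\xi|^2$, the Fourier transform of this model system is
\[
\tfrac12\langle\xi\rangle^2\bar h-4Bz=Y,\qquad 4B\cdot h+\big[\Lambda+L(\xi_\tau^2+\xi_{\tilde\varphi}^2)\big]z=y .
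\]
The tensor $B$ is traceless, so the solution is
\begin{equation}
h=\frac{2\bar Y+8Bz}{\langle\xi\rangle^2},\qquad
z=\frac1p\Big(y-\frac{8B\cdot Y}{\langle\xi\rangle^2}\Big),\qquad
p=\Lambda+\frac{32q}{\langle\xi\rangle^2}+L(\xi_\tau^2+\xi_{\tilde\varphi}^2).
\end{equation}
For large $\Lambda$, Eq.~\eqref{positive} gives $\operatorname{Re}p\ge c(\Lambda+|\xi|^2)$. Thus $\Lambda/p$, $\langle\xi\rangle^2/p$ and $B/\langle\xi\rangle^2$ are symbols of order zero, uniformly in $\Lambda$. Such symbols define bounded operators on $C^{0,1/2}$ \cite{Stein}. For the model system we obtain
\begin{equation}\label{model}
\|h\|_{C^{2,1/2}}+\|z\|_{C^{2,1/2}}+\Lambda\|z\|_{C^{0,1/2}}\le C\big(\|Y\|_{C^{0,1/2}}+\|y\|_{C^{0,1/2}}\big).
\end{equation}

\emph{Variable coefficients.} Apply Eq.~\eqref{model} to $(h,z)$ multiplied by a cutoff supported in a ball of radius $d$. On that ball the principal coefficients and $\log\Lambda$ differ from their frozen values by $O(d^{1/2})$ in $C^{0,1/2}$. For a small fixed $d$, the resulting errors are absorbed by the left side. The commutators with the cutoff and the remaining terms have order at most one and do not contain $\Lambda$. Taking the supremum over all balls gives
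\begin{equation}\label{local}
\|(h,z)\|_\eps\le C\big(\|Y\|_{0,-3}+\|y\|_{0,-6}+\|h\|_{1,-1}+\|z\|_{1,2}\big).
\end{equation}
By interpolation we may replace the last two terms by $|h|_{-1}+|z|_2$. The definition of the norm gives $|z|_2\le C\eps\|(h,z)\|_\eps$. Lemma~\ref{Kerr}, applied to the first equation, and Eq.~\eqref{interp} give
\[
|h|_{-1}\le C|Y|_{-4}+C\eps^{1/4}\|(h,z)\|_\eps .
\]
This proves Eq.~\eqref{main} for small $\eps$, and with it uniqueness.

\emph{Existence.} Replace $\G'h$ by $\zeta\,\G'h-(1-\zeta)M^2r^{-6}\Box_0z$, with $0\le\zeta\le1$. The bound \eqref{positive} survives this convex combination. Hence Eq.~\eqref{main} holds uniformly in $\zeta$, and it also controls $|\mathcal Lh|_{-4}$. We apply the method of continuity in the Banach space with norm $\|(h,z)\|_\eps+|\mathcal Lh|_{-4}$. It remains to solve the system at $\zeta=0$.

There the second equation is a scalar equation with a maximum principle. For small $\eps$ the functions $\pm C\eps|y|_{-6}r^{-8}$ are barriers, so exhaustion gives a solution $z=O(r^{-8})$. The equation shows that $\Box_0z$ is bounded, and therefore $\|z\|_{1,2}<\infty$. The scalar version of Eq.~\eqref{local} then bounds $\|z\|_{2,2}$ and $\|z\|_{0,-8}$. Finally, Lemma~\ref{Kerr} solves the first equation for $h$.
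\end{proof}

\subsection{The metric for a prescribed scalar field}

\begin{lemma}\label{response}
Let $|\chi|<\chi_*$, assume Eq.~\eqref{class}, and let $\eps$ be small.

(i) Equations \eqref{gauged} and \eqref{EPhi} have a solution with $\|(h,z)\|_\eps\le C\eps$. It is unique in a ball whose radius is independent of $\eps$, and $\|\psi-\G_0\|_{0,-6}\le C\eps$.

(ii) If Eq.~\eqref{Ephi} also holds, then $\Upsilon=0$ and the fields form a smooth, asymptotically flat solution of Eqs.~\eqref{Eg}--\eqref{Ephi}. Its mass and angular momentum are $M_s=M+O(\eps)$ and $J_s=\chi M^2+O(\eps)$.
\end{lemma}

\begin{proof}
(i) Move all terms absent from Eq.~\eqref{linear} into $(Y,y)$, and abbreviate $N=\|(h,z)\|_\eps$. For small $N$ these terms are as follows.
\begin{itemize}
\item The nonlinear vacuum terms have the form $h\,\partial^2h+(\partial h)^2+\cdots$. They are $O(N^2)$ in $\|\cdot\|_{0,-4}$. So is the term $P\,(\Gamma-\Gamma_0)\,\partial z$, where $\Gamma$ is the connection.
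\item The term $(P-W)\nabla_0^2z$ is $O(N^2)$ in $\|\cdot\|_{0,-3}$. By Eq.~\eqref{interp}, it is also $O(N^2)$ in $|\cdot|_{-4}$.
\item The terms containing $\nabla\phi\nabla\phi$, $F\psi^2$ or $(\alpha_1-2\beta\G_0)F$ are $O(\eps)$ in $\|\cdot\|_{0,-4}$.
\item The remainder $\G[g]-\G_0-\G'h$ is $O(N^2)$ in $\|\cdot\|_{0,-6}$.
\end{itemize}
Each term is a smooth function of the fields and their derivatives. The same product estimates give a Lipschitz constant $C(\eps+N)$. Lemma~\ref{uniform} and the contraction principle yield the solution, and Eq.~\eqref{z} gives the bound on $\psi$.

(ii) Equations \eqref{Bianchi} and \eqref{gauged} imply
\begin{equation}\label{propagation}
\Box\Upsilon_\nu+R_\nu{}^\mu\Upsilon_\mu=-E_\Phi\nabla_\nu\Phi-2E_\phi\nabla_\nu\phi ,
\end{equation}
whose right side now vanishes. We have $\Upsilon\in\mathcal D$. As a map $\mathcal D\to\mathcal D^*$, the operator on the left differs from $\Box_0$ by $O(\eps)$. Lemma~\ref{Kerr} therefore gives $\Upsilon=0$.

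With the terms that vanish by symmetry included, the equations form a second-order system for $(g,\phi,\Phi)$. Its principal symbol is a small perturbation of one that is invertible by Eq.~\eqref{positive}. The system is thus elliptic, and its $C^{2,1/2}$ solution is smooth.

Lemma~\ref{Kerr} gives $h=h_\infty/r+O(\eps r^{-3/2})$. Interpolation with $\|h\|_{2,-1}\le C\eps$ shows that the remainder is $O(\eps r^{-11/10})$, with one more power of decay for each of its first two derivatives. At order $r^{-2}$, the condition $\Upsilon=0$ forces $(\bar h_\infty)_{i\nu}=0$. Thus $h_\infty/r$ is the Newtonian field of a mass shift of order $\eps$, and
\begin{equation}\label{hti}
h_{ti}=O(\eps r^{-11/10}).
\end{equation}
The Komar angular momentum is its horizon value plus a multiple of the integral of $G^t{}_\varphi=O(\eps r^{-9/2})$. This gives the claim about $J_s$.
\end{proof}

\subsection{Reduction to a scalar fixed point}

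Choose $m=m_0r^{-6}\ge2|V_0|$ and put $\mathsf G=(-\Box_0+m)^{-1}$. By the maximum principle, $\mathsf G$ maps a nonzero, nonnegative source to a function bounded below by $c/r$. At large $r$ one compares with the subsolution $r^{-1}+r^{-3/2}$.

The operator
\begin{equation}
\mathcal Au=\mathsf G\big[(m+V_0)u\big]
\end{equation}
is compact in $\|\cdot\|_{2,-1}$ and improves positivity. It is self-adjoint and positive for the inner product with norm squared $\int[(\nabla u)^2+mu^2]dv$. Its largest eigenvalue is
\begin{equation}
\gamma=\sup_u\frac{\int(m+V_0)u^2\,dv}{\int[(\nabla u)^2+mu^2]\,dv}.
\end{equation}
This eigenvalue is simple. Its eigenfunction $e$ is positive, equatorially even, and satisfies $e\asymp1/r$. The quotient shows that $\gamma>1$ exactly when $M\in\mathcal W(\chi)$.

For $u$ as in Eq.~\eqref{class}, take $g$ and $\psi$ from Lemma~\ref{response} and define
\begin{equation}
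\mathcal Tu=\mathsf G\big[mu+V(\psi)\,u\,e^{-\kappa\eps u^2}+(\Box_g-\Box_0)u\big].
\end{equation}
A fixed point satisfies Eq.~\eqref{Ephi}, and hence all the field equations. Lemmas \ref{Kerr} and \ref{response} give
\begin{equation}\label{close}
\big\|\mathcal Tu-\mathsf G\big[mu+V_0\,u\,e^{-\kappa\eps u^2}\big]\big\|_{2,-1}\le C\eps .
\end{equation}

The functions $u$ obeying Eq.~\eqref{class} form a compact set in the supremum norm, and $\mathcal T$ is continuous on it. To see the latter, let $u_n\to u$. Every subsequence of $(h_n,z_n,\mathcal Tu_n)$ has a further subsequence that converges locally in $C^2$. The limit solves the equations for $u$ with the same bounds, so uniqueness identifies it. The functions $\mathcal Tu_n$ decay uniformly, so their convergence is uniform. This argument also gives joint continuity in $u$ and the couplings.

\section{Analytical results}\label{results}

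By a \emph{scalarized BH} we mean a smooth, stationary, axisymmetric and asymptotically flat solution of Eqs.~\eqref{Eg}--\eqref{Ephi} on and outside a regular bifurcate Killing horizon, with $\phi>0$ and $\phi=Q_s/r+o(1/r)$, $Q_s>0$.

\subsection{The results for large $\kappa$}

\begin{theorem}\label{large}
Let $\alpha_1,\alpha_2>0$, $|\chi|<\sin(\pi/9)$ and $M\in\mathcal W(\chi)$. There is $\kappa_0$ such that, for every $\kappa\ge\kappa_0$, the theory has a scalarized BH with the temperature and horizon angular velocity of the Kerr BH $(M,\chi)$. It satisfies
\[
M_s=M+O(\kappa^{-1}),\qquad J_s=\chi M^2+O(\kappa^{-1}),\qquad Q_s\asymp\kappa^{-1/2}.
\]
With $u=\sqrt\kappa\,\phi$ and $H(u)=(e^{u^2}-1)/u$, its entropy obeys
\begin{equation}\label{excess}
S-S_{\rm Kerr}(M_s,J_s)=\frac1{16\pi T\kappa}\int\big[H'(u)-1\big](\nabla u)^2\,dv+O(\kappa^{-2})\ \ge\ \frac c\kappa .
\end{equation}
\end{theorem}

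\subsubsection{Proof of existence}

Take $\eps=1/\kappa$ and let $\mathcal T_0u=\mathsf G[mu+V_0ue^{-u^2}]$. The derivative of $ue^{-u^2}$ has modulus at most one. Therefore $\mathcal T_0$ preserves pointwise order, even where $V_0$ is negative.

Let $u_-=\eta e$. Since $|V_0|\le m+V_0$ and $\gamma>1$, a small $\eta>0$ gives
\[
\mathcal T_0u_-\ge(1-\eta^2\max e^2)\,\gamma\,u_-\ge u_-+c/r .
\]
Let $u_+=A\,(-\Box_0)^{-1}m$, with $A\ge1$ so large that $u_+\ge u_-$. Then
\[
(-\Box_0+m)(u_+-\mathcal T_0u_+)=Am-V_0u_+e^{-u_+^2}\ge m/2 ,
\]
and so $\mathcal T_0u_+\le u_+-c/r$.

Consider the convex set
\[
\mathcal K=\{u:\ u_-\le u\le u_+,\ \|u\|_{2,-1}\le b\},
\]
which is compact in the supremum norm. For $u\in\mathcal K$, interpolation gives
\[
\|\mathcal T_0u\|_{2,-1}\le C\|u\|_{0,-1}\le C'b^{1/5},
\]
with $C'$ independent of $b$. Fix $b$ so that $C'b^{1/5}+1\le b$ and $u_-$ obeys Eq.~\eqref{class}.

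By Eq.~\eqref{close}, $\mathcal T$ maps $\mathcal K$ into itself when $\eps$ is small. Schauder's fixed point theorem and Lemma~\ref{response} give the BH. The asymptotic form of $\phi$ follows from Lemma~\ref{Kerr}, and $u_-\le u\le u_+$ gives $Q_s\asymp\kappa^{-1/2}$. \qed

\subsubsection{Proof of the entropy inequality}

In this proof, derivatives and contractions refer to $g_0$. Let $G'[h]$ be the linearized Einstein tensor. The identity behind the first law \cite{BCH,IW}, with its source term kept, is
\begin{equation}\label{firstlaw}
\delta M-\Omega\,\delta J-\frac T4\,\delta A_H=-\frac1{8\pi}\int G'[h]^t{}_\nu K^\nu\,dv .
\end{equation}
We substitute Eq.~\eqref{Eg} on the right. The neglected terms integrate to $O(\eps^2)$. Convergence needs a check only for the part $\Omega\partial_\varphi$ of $K$, which grows like $r$. By time reversal, every quadratic vacuum term in a $ti$ component contains $h_{tj}$ or $(g_0)_{tj}$, possibly differentiated. By Eq.~\eqref{hti} such a term is $O(\eps^2r^{-41/10})$. The other errors in these components decay faster, by Eq.~\eqref{interp}. All of them remain integrable after multiplication by $r$. Thus the right side of Eq.~\eqref{firstlaw} is
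\begin{equation}\label{source}
\frac1{16\pi}\int\big[8W^t{}_{\rho\nu\lambda}K^\nu\nabla^\rho\nabla^\lambda\Phi+(\nabla\phi)^2-\beta F\G_0^2\big]dv+O(\eps^2).
\end{equation}

To evaluate the first term, put
\[
Z^{\mu\nu}=W^{\mu\nu\rho\lambda}\big(\Phi\nabla_\rho K_\lambda+2K_\rho\nabla_\lambda\Phi\big).
\]
We use $\nabla_\nu W^{\mu\nu\rho\lambda}=0$, the Killing identity for $\nabla\nabla K$, and $W^{\mu\nu\rho\lambda}W_{\sigma\nu\rho\lambda}=\frac14\G_0\delta^\mu_\sigma$. The terms in $\nabla K\,\nabla\Phi$ cancel by the cyclic identity, leaving
\[
4\nabla_\nu Z^{\mu\nu}=\Phi\G_0K^\mu+8W^\mu{}_{\rho\nu\lambda}K^\nu\nabla^\rho\nabla^\lambda\Phi .
\]
There is no flux at infinity. On the bifurcation sphere $K=0$, $\nabla K$ is $2\pi T$ times the binormal, and $\widetilde R=-2W_{0101}$. Stokes' theorem gives
\begin{equation}\label{Noether}
\int\big[\Phi\G_0+8W^t{}_{\rho\nu\lambda}K^\nu\nabla^\rho\nabla^\lambda\Phi\big]dv=8\pi T\oint\Phi\widetilde R\,dA .
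\end{equation}

Since $z=O(\eps^2r^{-8})$, we have $\Phi\G_0+\beta F\G_0^2=FV_0+O(\eps^2r^{-14})$. The first law for Kerr gives
\[
S_{\rm Kerr}(M_s,J_s)=S_{\rm Kerr}(M,\chi M^2)+(\delta M-\Omega\,\delta J)/T+O(\eps^2).
\]
Combining these facts with Eqs.~\eqref{Wald} and \eqref{firstlaw}--\eqref{Noether}, we find
\begin{equation}
S-S_{\rm Kerr}(M_s,J_s)=\frac{\eps}{16\pi T}\int\big[(1-e^{-u^2})V_0-(\nabla u)^2\big]dv+O(\eps^2).
\end{equation}

The scalar equation reads $\Box_0u+V_0ue^{-u^2}=O(\eps r^{-4})$. Multiplying it by $H(u)$ and integrating gives
\[
\int(1-e^{-u^2})V_0\,dv=\int H'(u)(\nabla u)^2dv+O(\eps).
\]
This proves the equality in Eq.~\eqref{excess}.

The Taylor series of $H$ shows that $H'(u)\ge1+\frac32u^2$. Also $\Delta\ge(r-r_+)^2$, so Hardy's inequality gives
\begin{equation}\label{Hardy}
\int_{r_+}^\infty\Delta\,(\partial_rf)^2\,dr\ge\frac14\int_{r_+}^\infty f^2\,dr\qquad\text{for } f=O(1/r).
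\end{equation}
Take $f=u^2$. The integral in Eq.~\eqref{excess} is then at least $\frac3{32}\int u_-^4\sin\theta\,dr\,d\theta\,d\varphi$, which is positive and independent of $\kappa$. \qed

\subsection{The results for fixed $\kappa$}

The next result covers the value $\kappa=6$ used in Refs.~\cite{EFHS,LLPZ}.

\begin{theorem}\label{ends}
Let $\alpha_1,\alpha_2,\kappa>0$ and $|\chi|<\sin(\pi/9)$, and suppose that $\mathcal W(\chi)$ is not empty. Let $M_e$ be either its infimum or its supremum. Then the theory with these fixed couplings has scalarized BHs that converge to the Kerr BH $(M_e,\chi)$, with $Q_s\to0$.
\end{theorem}

\begin{proof}
Rescale the background to unit mass. The parameter $M$ then enters only through the couplings $\alpha_1/M^2$ and $\beta/M^6$. Choose one $m$ for a compact interval of masses whose interior contains the closure of the window.

The simple eigenvalue $\gamma(M)$ is analytic on this interval. It equals one at $M_e$ and exceeds one in the window, so the zeros of $\gamma-1$ are isolated. Hence there are arbitrarily short intervals $[M_1,M_2]$ around $M_e$ on whose endpoints $\gamma-1$ has opposite signs.

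Let $f\mapsto\ell(f)e$ be the spectral projection of $\mathcal A$ onto $e$, with $e$ normalized continuously in $M$. If the interval is short, $1-\mathcal A$ has a uniformly bounded inverse on $\ker\ell$. Put $u=e+v$ with $\|v\|_{2,-1}\le d$. For small $d$, these functions obey Eq.~\eqref{class} with a common $b$. Since $\kappa$ is fixed, Eq.~\eqref{close} shows that
\[
\mathcal R=\mathcal Tu-\mathcal Au=O(\eps)\quad\text{in }\|\cdot\|_{2,-1}.
\]

Define a map $(v,M)\mapsto(v',M')$ as follows. Set
\[
v'=(1-\mathcal A)^{-1}\big[\mathcal R-\ell(\mathcal R)e\big],\qquad \omega=\gamma-1+\ell(\mathcal R),
\]
and let $M'$ be the point of $[M_1,M_2]$ nearest to $M\pm M_e\omega$. For small $\eps$, $\omega$ has the sign of $\gamma-1$ at both endpoints. We choose the sign $\pm$ so that both endpoints move inward.

For small $\eps$ this is a continuous map of a compact convex set into itself, so it has a fixed point. The fixed value of $M$ is interior, and therefore $\omega=0$. Then
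\[
\mathcal Tu=\gamma e+\mathcal Av+\ell(\mathcal R)e+(1-\mathcal A)v=u .
\]
Lemma~\ref{response} gives a scalarized BH with $Q_s\asymp\sqrt\eps$. Undo the rescaling, shrink the interval to $M_e$, and let $\eps\to0$.
\end{proof}

Scalarized BHs therefore emerge continuously from Kerr at the lower end of the window as well. This includes the static case, for which Ref.~\cite{EFHS} found no such solutions. The theorem does not say whether, at $\kappa=6$, they join the numerically known branch.

\subsection{The results for larger spins}

\begin{theorem}\label{fast}
Let $\alpha_1,\alpha_2>0$.

(i) For $\sin(\pi/9)<|\chi|<1$ there is an open set of points outside the horizon with the following property. The stationary axisymmetric equations are not elliptic at such a point for any solution that has $\phi\ne0$ there and has $(g,\Phi)$ sufficiently close to $(g_0,0)$ in $C^2$.

(ii) Let $|\chi|<1$, $M\in\mathcal W(\chi)$, and let $n$ be a positive integer. For all large $\kappa$ there are fields, regular of class $C^{4n}$ on the horizon and axis, with $\phi\asymp\kappa^{-1/2}/r$ and $g-g_0=O(\kappa^{-1}/r)$, that satisfy Eqs.~\eqref{Eg}--\eqref{Ephi} up to a uniform error $O(\kappa^{-n-1})$.
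\end{theorem}

\begin{proof}
(i) Consider the principal symbol of Eqs.~\eqref{gauged}, \eqref{EPhi} and \eqref{Ephi} on covectors in the $(r,\theta)$ plane. It acts on six metric components and two scalars. At $(g,\Phi)=(g_0,0)$, eliminate the metric as in Lemma~\ref{uniform}. The determinant is then a nonzero real constant times $|\xi|^{12}q(\xi)$.

By Lemma~\ref{symbol} it takes both signs on the unit circle, and this persists under small changes of the coefficients. So it vanishes at some real $\xi\ne0$.

This zero does not come from the gauge. The metric block is invertible, so the null vector has a nonzero $\Phi$ component and is not pure gauge. By Eq.~\eqref{propagation} it satisfies the gauge condition, so it is also a null vector of the original equations.

(ii) Put $\eps=1/\kappa$ and $k=4n$. In the rescaled charts, mollify at scale $\eps^{1/4}$ with a kernel whose moments of orders $1$ to $k$ vanish. A partition of unity and an average over the symmetries give an operator $\mathcal M$. It is uniformly bounded in $\|\cdot\|_{k,-6}$ and satisfies
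\[
\|\mathcal Mf\|_{k+2,-6}\le C\eps^{-1/2}\|f\|_{k,-6},\qquad \|f-\mathcal Mf\|_{0,-6}\le C\eps^{n}\|f\|_{k,-6}.
\]
Replace Eq.~\eqref{EPhi} by $\psi=\G_0+\mathcal M(\G[g]-\G_0)$, and require $\|u\|_{k+2,-1}\le b$.

The map $h\mapsto z=-2\beta F\mathcal M(\G[g]-\G_0)$ has Lipschitz constant $O(\eps^{1/2})$ from $\|\cdot\|_{k+2,-1}$ to $\|\cdot\|_{k+2,-8}$. Equation \eqref{gauged} can therefore be solved by contraction using only Lemma~\ref{Kerr}, which holds at every subextremal spin. The solution has $\|h\|_{k+2,-1}\le C\eps$.

The existence proof of Theorem~\ref{large} now applies in the norm $\|\cdot\|_{k+2,-1}$, with $b^{1/5}$ replaced by $b^{(2k+1)/(2k+5)}$. At the fixed point, $E_\phi=0$ and $\|E_\Phi\|_{0,-6}=O(\eps^{n+1})$. Equation \eqref{propagation} and Lemma~\ref{Kerr} give $\|\Upsilon\|_{2,-1}=O(\eps^{n+1})$. Equation \eqref{gauged} then gives the same order for $E_{\mu\nu}$.
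\end{proof}

\section{Conclusions}\label{conclusions}

We have proved that the squared Gauss--Bonnet model has exact rotating scalarized BHs for all spins below $\sin(\pi/9)$ and all positive couplings with a nonempty mass window. Every mass in the window is reached once $\kappa$ is large enough, so in this spin range a critical set of the kind found in Ref.~\cite{LLPZ} cannot exclude a given mass for all $\kappa$. The entropy excess observed numerically becomes, at large $\kappa$, the strict inequality \eqref{excess}. For every $\kappa$, the lower end of the window is a second bifurcation point.

The spin $\sin(\pi/9)$ is the exact threshold of ellipticity near Kerr. It is independent of the couplings, and it is smaller than the spin $1/2$ at which $\G_0$ first changes sign. Above it we have obtained only approximate solutions, and whether exact ones exist remains open. Theorem~\ref{fast} shows that arbitrarily high orders of accuracy are attainable there although the equations have changed type. This should be kept in mind when interpreting numerical solutions with $\alpha_2\ne0$ and $\chi\ge0.4$.

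We have not computed $\kappa_0$, and we have not fixed the sign of the entropy difference for the solutions of Theorem~\ref{ends}. Nor does larger entropy imply dynamical stability. Lagrangians nonlinear in $\G$ generically carry a ghost on spherical backgrounds \cite{DST}, so the time-dependent problem needs a separate analysis.

\section*{Appendix: Properties of the Kerr background}

\subsection*{Proof of Lemma~\ref{Kerr}}

\emph{Fredholm property and decay.} By Eq.~\eqref{inverse}, $D$ has a real scalar elliptic principal part, up to trace reversal. At infinity it is a multiple of the flat Laplacian plus terms $O(r^{-1})\partial^2+O(r^{-2})\partial+O(r^{-3})$. Normalize it so that the principal symbol is positive. Integration by parts and Hardy's inequality show that adding a large multiple of $r^{-3}$ makes it coercive on $\mathcal D$. The added term is compact, so $D$ is Fredholm of index zero.

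A source with $|Y|_{-4}<\infty$ belongs to $\mathcal D^*$. For a solution in $\mathcal D$, interior $W^{2,p}$ estimates give $U=O(r^{-1/2})$. The flat Green function improves this first to $O(r^{-1})$ and then to $U_\infty/r+O(r^{-2}\log r)$. Rescaled Schauder estimates give the H\"older bounds. It remains to show that the kernel is trivial. For functions this is the maximum principle.

\emph{One-forms.} We prove slightly more: a smooth invariant one-form with $\Box_0X=0$ and $X=o(r)$ vanishes. By symmetry, $X=X_rdr+X_\theta d\theta$. Its divergence is harmonic and tends to zero, so it vanishes. Then $\nabla_0^\mu(dX)_{\mu\nu}=0$, which says that $\Delta\sin\theta\,(dX)_{r\theta}/\Sigma$ is constant. This constant is zero on the axis.

Hence $X=df$, with $\Box_0f=0$ and $f=o(r^2)$. The regular Legendre modes of such a function are
\[
P_l\Big(\frac{r-M}{\sqrt{M^2-a^2}}\Big)P_l(\cos\theta).
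\]
The growth bound leaves $l=0,1$, and equatorial symmetry removes $l=1$. So $X=0$.

\emph{Symmetric tensors.} Let $\mathcal Lh=0$ with $h\in\mathcal D$. Then $h=O(1/r)$, with the corresponding decay of all derivatives. It is analytic on $\mathcal N$, so it extends across the Lorentzian horizon. Its gauge one-form obeys $\Box_0\Upsilon=0$ and vanishes by the previous step. Thus $h$ solves the linearized vacuum equations.

We use the following form of Carter's theorem \cite{Carter}, which is the stationary case of Theorem~6.1 of Ref.~\cite{AHW}; for $a=0$ see Ref.~\cite{HHV}. A stationary linearized vacuum perturbation of subextremal Kerr that is smooth across the future horizon, and decays as above, has the form
\[
h=\dot g+\pounds_Xg_0 .
\]
Here $\dot g$ is a variation of the Kerr parameters. The vector field $X$ is stationary, smooth across the future horizon, and $o(r)$.

Average this relation over axial rotations. Then $X$ is axisymmetric and $\dot g$ changes only $M$ and $a$. The perturbation $h$ leaves $T$ and $\Omega$ unchanged because it is regular on $\mathcal N$. So does $\pounds_Xg_0$, because $X$ commutes with both Killing fields. The map $(M,a)\mapsto(T,\Omega)$ has invertible differential, since $\Omega/(2\pi T)=\chi/\sqrt{1-\chi^2}$ and $T\propto1/M$ at fixed $\chi$. Therefore $\dot g=0$.

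The equation $\pounds_Xg_0=h$ expresses $\nabla_0\nabla_0X$ in terms of $X$ and $\nabla_0h$. Integrating this linear system along curves extends $X$ analytically over the bifurcation sphere. After averaging over the two reflections, $X$ is a smooth invariant field on $\mathcal N$. The condition $\Upsilon=0$ now reads $\Box_0X=0$. Hence $X=0$ and $h=0$. \qed

\subsection*{The mass window}

By Eq.~\eqref{Hardy}, $\mathcal Q\ge0$ if $\Sigma V_0\le1/4$ everywhere. Where $V_0>0$ we have $0<\G_0<\alpha_1/\beta$. Using $\G_0\le48M^2/\Sigma^3$ and $\Sigma\ge M^2$, we get
\[
\Sigma V_0\le\alpha_1\Sigma\,\G_0\le\min\Big\{\frac{48\alpha_1}{M^2},\ \alpha_1(48M^2)^{1/3}\Big(\frac{\alpha_1}{\beta}\Big)^{2/3}\Big\}.
\]
The right side tends to zero as $M\to\infty$ and as $M\to0$. The window is therefore bounded at both ends.

Now let $|\chi|<\chi_*$ and take $u=1/r$. At $a=0$ this trial function gives the instability criterion of Ref.~\cite{EFHS}. In our range, $a^2/r_+^2<0.0311$ and $1.939M<r_+\le2M$. Write $\langle\cdot\rangle$ for the angular average. We have $\Sigma\G_0=48M^2r^{-4}\cos6\delta\cos^4\delta\ge48M^2r^{-4}(1-20\delta^2)$ and $\langle\delta^2\rangle\le a^2/(3r^2)$. Hence
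\begin{align*}
\int_{r_+}^\infty\frac{\Delta}{r^4}\,dr&=\frac1{r_+}\Big(\frac12-\frac{a^2}{6r_+^2}\Big)\le\frac1{2r_+},\\
\int_{r_+}^\infty\frac{\langle\Sigma\G_0\rangle}{r^2}\,dr&\ge\frac{48M^2}{5r_+^5}\Big(1-\frac{100a^2}{21r_+^2}\Big)\ge\frac{0.51}{M^2r_+},\\
\int_{r_+}^\infty\frac{\langle\Sigma\G_0^2\rangle}{r^2}\,dr&\le\frac{2304M^4}{11r_+^{11}}\le\frac{0.28}{M^6r_+}.
\end{align*}
Thus $r_+\mathcal Q[1/r]/(2\pi)$ is at most the left side of Eq.~\eqref{explicit}, which proves that criterion.

\end{document}
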